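\documentclass[10pt,a4paper,english]{article}
\usepackage{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{main}{Main Theorem}
\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{fact}[teo]{Fact}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}

\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\AD}{\mathsf{AD}}
\newcommand{\PSP}{\mathrm{PSP}_\lambda(\boldsymbol{\Pi}^1_1)}
\newcommand{\pre}[2]{{}^{#1}#2}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\St}{\mathcal{S}}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\lh}{lh}
\DeclareMathOperator{\Lp}{Lp}
\DeclareMathOperator{\Col}{Col}

\title{The Perfect Set Property at a singular cardinal\\ implies determinacy}
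\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\lambda$ be an uncountable strong limit cardinal of countable cofinality. Dimonte built, from a supercompactness hypothesis, a model in which every subset of $\pre{\omega}{\lambda}$ has the $\lambda$-Perfect Set Property, and left open how strong this property is. We prove that the $\lambda$-Perfect Set Property for the $\lambda$-coanalytic sets alone implies that the Axiom of Determinacy holds in $L(\R)$ and that $M_\omega^\#$ exists. So it is strictly stronger than infinitely many Woodin cardinals. The best lower bound proved before was $0^\dagger$. The reason is that a class of structures defined by an arbitrary condition on their small elementary substructures is $\lambda$-coanalytic. Hence every hierarchy of mice, however complicated, yields a thin $\lambda$-coanalytic set.
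\end{abstract}

How much does the Perfect Set Property cost? For sets of reals, by the work of Specker and Solovay \cite{Solovay}, it costs one inaccessible cardinal, whether we ask it of the coanalytic sets or of all sets. This is a very small fraction of the strength of determinacy.

Now let $\lambda$ be an uncountable strong limit cardinal of cofinality $\omega$. The spaces $\pre{\lambda}{2}$ and $\pre{\omega}{\lambda}$ carry a descriptive set theory close to the classical one, in which the $\lambda$-analytic sets have the $\lambda$-Perfect Set Property, or $\lambda$-PSP \cite{DMR}. Cramer \cite{Cramer} showed that under I0$(\lambda)$ all the sets in $L(V_{\lambda+1})$ have it. Dimonte \cite{Dimonte} then obtained the $\lambda$-PSP for all sets in a Solovay-like model, starting from a cardinal that is supercompact up to an inaccessible, and Dimonte, Poveda and Thei \cite{DPT} gave a second construction.

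The lower bound is posed as an open problem in \cite{Dimonte}. That paper reports a suggestion of Goldberg and Schindler that the core model induction should give infinitely many Woodin cardinals, starting from the failure of Choice in $L(V_{\lambda+1})$. The failure of Choice is too weak for this purpose: it follows from the situation that Ben-Neria, Gitik, Neeman and Unger \cite{BGNU} obtain far below a Woodin cardinal. The bounds that have been proved for the $\lambda$-PSP are small. It implies that $0^\#$ exists \cite{DMR}, and Barrera, Dimonte and M\"uller \cite{BDM} improved this to $0^\dagger$. Both results use only $\lambda$-coanalytic sets.

We show that these sets already give more than infinitely many Woodin cardinals.

\begin{main}
Let $\lambda$ be an uncountable strong limit cardinal of cofinality $\omega$, and suppose that every $\lambda$-coanalytic subset of $\pre{\lambda}{2}$ has the $\lambda$-PSP. Then $M_\omega^\#$ exists and is $\nu$-iterable for every $\nu<\lambda$. In particular, $\AD$ holds in $L(\R)$, both in $V$ and after any forcing of size less than $\lambda$.
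\end{main}

The theorem applies, for example, to $\lambda=\aleph_\omega$. It shows that the analogy with Solovay's theorem breaks down at the first level not settled by $\ZFC$.

In the classical setting, stronger mice have more complicated iteration strategies, and the set of their codes quickly stops being coanalytic. At a singular $\lambda$ this does not happen. Iterability is tested on small elementary substructures, and the list of the small structures that pass the test is a subset of $H_\lambda$. Any subset of $H_\lambda$ can be a parameter in a $\lambda$-coanalytic definition. In Section \ref{sec:local} we turn this remark into a characterization of the $\lambda$-PSP for $\lambda$-coanalytic sets. It shows that covering at $\lambda$ fails for all hierarchies of mice and hybrid mice at once.

The rest of the proof is a core model induction, a method due to Woodin. We follow the one by which Steel \cite{SteelPFA} derived $\AD^{L(\R)}$ from the failure of $\square_\lambda$. We quote the part of his argument that does not involve square (Theorem \ref{thm:steel}), and we prove from the $\lambda$-PSP the two statements for which he uses square. The lifting arguments of Section \ref{sec:hulls} are adapted from his. The comparison of the core models of different inner models in Section \ref{sec:main} is due to Schimmerling and Steel \cite{SchSt}. We do not determine the exact consistency strength of the $\lambda$-PSP.

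\section{Preliminaries and notation}

We work in $\ZFC$ until the last corollary. We fix $\lambda$ as in the Main Theorem, an increasing sequence $(\lambda_n:n\in\omega)$ of cardinals cofinal in it, and a regular $\theta>2^\lambda$. Note that $|H_\lambda|=\lambda$.

\medskip
\textbf{$\lambda$-Polish spaces.} The space $\pre{\lambda}{2}$ has the bounded topology, and is homeomorphic to $\pre{\omega}{\lambda}$. A set $A\subseteq\pre{\lambda}{2}$ is $\lambda$-analytic if it is the projection of a closed subset of $\pre{\lambda}{2}\times\pre{\omega}{Z}$, where $Z$ is discrete of size $\lambda$. It is $\lambda$-coanalytic if its complement is $\lambda$-analytic. It has the $\lambda$-PSP if $|A|\leq\lambda$ or $A$ contains a closed copy of $\pre{\lambda}{2}$. The $\lambda$-analytic sets are closed under unions of size $\lambda$, include the $\lambda$-Borel sets, and have the $\lambda$-PSP \cite{DMR}. We write $\PSP$ for the hypothesis of the Main Theorem.

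\medskip
\textbf{Operators and mice.} We use the standard theory of mice relative to an operator; see \cite{CMI}, \cite{ST} and \cite{Wilson}. A \emph{base} is a transitive set with a distinguished wellordering. We fix a wellordering of $H_\lambda$ of type $\lambda$, and a base $y_0$ of size $\lambda$ having as elements $H_\lambda$, this wellordering and $(\lambda_n:n\in\omega)$. The \emph{height} $o(P)$ of a transitive structure $P$ is the set of its ordinals.

Let $a\in H_\lambda$ be transitive and let $\alpha=|a|+\aleph_0$. An \emph{operator over $a$ on $H_\nu$} assigns to each base $x\in H_\nu$ with $a\in x$ a sound structure $G(x)$ that projects to $x$. It is \emph{good} if it satisfies the usual hypotheses of the theory: it condenses finely above $a$, it relativizes, and it determines itself on generic extensions. A $G$-premouse is built like an ordinary premouse, with $G$ as the successor step. Ordinary premice correspond to the trivial operator, for which $a=\emptyset$. A \emph{small hull} of a structure is the transitive collapse of an elementary substructure of size at most $\alpha$ that includes $a\cup\{a\}$.

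Let $G$ be good on $H_{\lambda^+}$. A \emph{$G$-level over $x$} is a sound $G$-premouse over $x$ that projects to $x$, and whose small hulls are all $(\alpha^++1)$-iterable. Of any two $G$-levels over $x$, one is an initial segment of the other: take a hull containing both and compare. Their stack is $\Lp^G(x)$. It has no last level and it satisfies $\ZFC^-$. We omit $G$ when it is trivial.

A \emph{$G$-mouse operator} $J$ is given by a formula $\psi$ and a parameter $c\in H_\lambda$. For a base $x$ with $a,c\in x$, $J(x)$ is the least $G$-level over $x$ that satisfies $\psi[c]$, if there is one. Two examples are $G^\#$, the first active level, and $M_1^{G,\#}$, the first active level with a Woodin cardinal.

\begin{fact}\label{fact:operators}
Let $G$ be a good operator over $a$.
\begin{enumerate}
\item The usual fine structure holds for $G$-premice. A weak embedding into an iterable $G$-premouse that fixes $a\cup\{a\}$ pointwise has an iterable $G$-premouse as its domain. If $G$ is defined on $H_{\lambda^+}$, a structure in $H_{\lambda^+}$ whose small hulls are all $G$-premice is a $G$-premouse.
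\item Suppose that $G$ is defined on $H_{\mu^+}$, and that $G'$ extends it to $H_{\lambda^+}$. If every hull of size $\mu$ of a value of $G'$, including $a\cup\{a\}$, collapses to a value of $G$, then $G'$ is good.
\item The operators $G^\#$ and $M_1^{G,\#}$ are good when they are total, and a countable join of good operators is good.
\item (Kunen) Let $G$ be defined on $H_{\lambda^+}$, let $|x|<\kappa<\lambda$, and let $L^G(x)$ be the $G$-premouse over $x$ of height $\lambda^+$ with no extenders. If there is a normal $L^G(x)$-ultrafilter on $\kappa$, any $\alpha$ members of which have nonempty intersection, then $G^\#(x)$ exists.
\end{enumerate}
\end{fact}

\textbf{Core models.} Suppose that $G$ is good, and that $G$, $G^\#$ and $(G^\#)^\#$ are total on $H_{\lambda^+}$. For a base $z\in H_{\lambda^+}$ with $y_0\in z$, let $W_z$ be $(G^\#)^\#(z)$ cut at the critical point of its top measure. This is a model of $\ZFC$ that is closed under $G^\#$ and contains $H_\lambda$, and in it $\lambda$ is a singular strong limit cardinal.

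\begin{fact}\label{fact:K}
In this situation, let $x\in H_\lambda$, and suppose that $M_1^{G,\#}(x)$ does not exist. Then the core model $K_z=(K^G(x))^{W_z}$ exists for every $z$, and it is uniformly definable over $W_z$. Moreover:
\begin{enumerate}
\item $(\lambda^+)^{K_z}=(\lambda^+)^{W_z}$;
\item if $W_z\subseteq W_{z'}$, then $K_z|(\lambda^+)^{W_z}$ is an initial segment of $K_{z'}$.
\end{enumerate}
\end{fact}

Existence is the $K^G$ existence dichotomy \cite{CMIP,CMI,Wilson}, and (1) is the weak covering lemma \cite{MSS}. Clause (2) comes from the inductive definition of $K$ in \cite[\S6]{CMIP}; see the proof of Theorem 4.2 in \cite{SchSt}. As usual, these arguments relativize to good operators.

\medskip
\textbf{The inductive step.} The induction through $L(\R)$ produces operators of two kinds.

\begin{defin}
Let $\mu<\lambda$. A good operator $F$ on $H_{\mu^+}$, over some $a\in H_{\mu^+}$, is \emph{basic} if one of the following holds.
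\begin{itemize}
\item[(A)] $F$ is an ordinary mouse operator with parameter $a$. Whenever $x\in y$ are in its domain, $F(x)$ belongs to every transitive model of $\ZFC^-$ that contains $F(y)$.
\item[(B)] $F$ feeds in a $\mu^+$-iteration strategy $\Sigma$ for normal trees on a premouse $N\in a$ with a Woodin cardinal $\delta$. Every hull of a tree according to $\Sigma$ is according to $\Sigma$. Moreover, if $b=\Sigma(\T)$, then
\begin{itemize}
\item either $b$ does not drop, and its embedding maps $\delta$ cofinally into $\delta(\T)$,
\item or $b$ has a $Q$-structure $Q$, it is the only cofinal branch with this $Q$-structure in any generic extension, and $Q\in\Lp(y)$ for every base $y\in H_{\mu^+}$ with $a,\T\in y$.
\end{itemize}
\end{itemize}
\end{defin}

\begin{teo}[Steel \cite{SteelPFA}]\label{thm:steel}
Let $\mu<\lambda$ satisfy $\mu^\omega=\mu$. Suppose that
\begin{enumerate}
\item every basic operator on $H_{\mu^+}$ extends to a good operator on $H_{\lambda^+}$;
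\item $M_1^{G,\#}$ is total on $H_{\lambda^+}$ for every good operator $G$ on $H_{\lambda^+}$.
\end{enumerate}
Then $\AD$ holds in $L(\R)^{V[g]}$ whenever $g\subseteq\Col(\omega,\mu)$ is generic.
\end{teo}

This is not displayed as a separate theorem in \cite{SteelPFA}, so we say where it is found. Steel shows by induction on $\beta$ that the coarse mouse witness condition $W^*_\beta$ holds in $V[g]$; this condition implies $\AD$ in $J_\beta(\R)$. Work is needed only at the critical ordinals, where new scales appear. In the inadmissible limit cases he defines in $V$ an operator of type (A). In the end-of-gap case he obtains, from a self-justifying system, a suitable premouse in $V$ and an operator of type (B). At the successor of a critical ordinal, the operator is the join of those used at the previous step. In each case $W^*_{\beta+1}$ follows once the finite iterates of $G\mapsto M_1^{G,\#}$, applied to the extended operator, are total. These parts of the proof are theorems of $\ZFC$, and the failure of square enters only through (1) and (2). See also \cite{CMI}.

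\begin{fact}[Woodin; see \cite{Outline,SW}]\label{fact:woodin}
If $\R^\#$ exists and $\AD$ holds in $L(\R)$, then $M_\omega^\#$ exists and has an $\omega_1$-iteration strategy, and both are ordinal definable. If $\nu$ is infinite and $M_\omega^\#$ is $(\nu^++1)$-iterable, then $\AD$ holds in $L(\R)$ after any forcing of size at most $\nu$.
\end{fact}

\section{Local classes}\label{sec:local}

In this section, $y$ is a transitive set of size $\lambda$. All structures are in a fixed finite language that contains $\in$, a binary symbol $<$ and a constant $\dot y$.

\begin{defin}
A \emph{$y$-structure} is a transitive structure $P$ such that $\dot y^P=y$, $<^P$ wellorders $P$, and every element of $P$ is definable in $P$ from parameters in $y$.

A \emph{pattern} is a pair $(R,b)\in H_\lambda$, where $R$ is a structure, not necessarily transitive or wellfounded, and $b\subseteq R\cap y$. A $y$-structure $P$ \emph{realizes} $(R,b)$ if there is an elementary $e:R\to P$ that is the identity on $b$.

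A class $\K$ of $y$-structures is \emph{local} if, for some set of patterns, $\K$ consists of the $y$-structures that realize none of them.
\end{defin}

No definability is required of the set of patterns. So we obtain a local class by imposing any first-order theory with parameters in $y\cap H_\lambda$, together with any condition at all on small hulls.

Add to the language a constant $\dot u$ for each $u\in y$, and the Skolem functions defined from $<$. Let $(\tau_\xi:\xi<\lambda)$ list the closed terms, and identify the set of sentences with $\lambda$. A $y$-structure $P$ is determined by its theory $t(P)\in\pre{\lambda}{2}$, because it is the transitive collapse of the term model of $t(P)$.

\begin{lem}\label{lem:coanalytic}
If $\K$ is local, then $\{t(P):P\in\K\}$ is $\lambda$-coanalytic.
\end{lem}
\begin{proof}
Let $\mathcal{P}$ be a set of patterns that defines $\K$. Add to it all the patterns $(R,\emptyset)$ with $R$ countable and $\in^R$ or $<^R$ illfounded. This does not change $\K$, and $|\mathcal{P}|\leq\lambda$. Then $t=t(P)$ for some $P\in\K$ if and only if the following hold.
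\begin{enumerate}
\item $t$ is a complete consistent theory. It contains extensionality, the statement that $<$ is a linear order, the least element scheme for $<$, the statement that $\dot y$ is transitive, the $\in$-diagram of $y$, and $\dot u\in\dot y$ for every $u\in y$.
\item Whenever $t$ contains $\tau_\xi\in\dot y$, it contains $\tau_\xi=\dot u$ for some $u\in y$.
\item There are no $(R,b)\in\mathcal{P}$ and $e:R\to\lambda$ such that $t$ contains $\tau_{e(u)}=\dot u$ for all $u\in b$, and contains $\varphi(\tau_{e(r_1)},\dots,\tau_{e(r_k)})$ whenever $R\vDash\varphi[r_1,\dots,r_k]$.
\end{enumerate}
Indeed, (3) makes the term model wellfounded, and (1) and (2) ensure that its collapse interprets $\dot y$ as $y$ and each $\dot u$ as $u$.

Condition (1) is closed, and the failure of (2) is a union of $\lambda$ closed sets. It remains to see that the failure of (3) is $\lambda$-analytic.

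Let $C$ be the set of sequences $(p,e_0,e_1,\dots)\in\pre{\omega}{H_\lambda}$ of the following form. The first entry is $p=(R,b,(R_n:n\in\omega))$, where $(R,b)\in\mathcal{P}$ and $R$ is the increasing union of the sets $R_n$. Each $e_n$ is a function from $R_n$ to $\lambda_n$, and $e_n\subseteq e_{n+1}$. The set $C$ is closed. Every member of $C$ gives a total function $e=\bigcup_ne_n$ from $R$ to $\lambda$. Conversely, every $e:R\to\lambda$ arises in this way, with $R_n=e^{-1}[\lambda_n]$.

Each single requirement on $e$ in (3) depends on finitely many entries of the sequence and on one coordinate of $t$. So the pairs that meet all the requirements form a closed subset of $\pre{\lambda}{2}\times C$. Its projection is the set of those $t$ for which (3) fails.
\end{proof}

\begin{lem}\label{lem:bounded}
Let $D\subseteq\pre{\lambda}{2}$ be a closed set of theories of $y$-structures. Then the heights of these structures are bounded below $\lambda^+$.
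\end{lem}
\begin{proof}
Let $U$ be the tree of finite sequences $((s_0,\xi_0),\dots,(s_k,\xi_k))$ such that $s_0\subseteq\dots\subseteq s_k$ are proper initial segments of a member of $D$, $\lh(s_i)\geq\lambda_i$, and $s_{i+1}$ declares $\tau_{\xi_{i+1}}\in\tau_{\xi_i}$ to be true. An infinite branch would give a member of $D$ with an illfounded term model, because $D$ is closed. So $U$ is wellfounded, and its rank is less than $\lambda^+$ since $|U|\leq\lambda$.

If $t(P)\in D$, the tree of finite decreasing sequences of ordinals of $P$ maps into $U$ preserving strict extension. So $o(P)$ is at most the rank of $U$.
\end{proof}

\begin{teo}\label{thm:local}
The following are equivalent.
\begin{enumerate}
\item $\PSP$.
\item For every transitive $y$ of size $\lambda$, a local class of $y$-structures with at most $\lambda$ members of each height has at most $\lambda$ members.
\end{enumerate}
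\end{teo}
\begin{proof}
Assume (1), and let $\K$ be as in (2). The set $A=\{t(P):P\in\K\}$ is $\lambda$-coanalytic by Lemma \ref{lem:coanalytic}. By Lemma \ref{lem:bounded}, its closed subsets have size at most $\lambda$, so none of them is a copy of $\pre{\lambda}{2}$. Hence $|\K|=|A|\leq\lambda$.

Assume (2), and let $A$ be a $\lambda$-coanalytic set that contains no closed copy of $\pre{\lambda}{2}$. There is a tree $T\subseteq H_\lambda$ such that $u\in A$ if and only if the section $T_u$ is wellfounded. Let $y$ be a base of size $\lambda$ with $y_0,T\in y$. For $u\in A$, let $P_u$ be the first level of $L(y,u)$ that contains a rank function for $T_u$, with a constant for $u$. By minimality it is a $y$-structure. The $P_u$ are exactly the $y$-structures that satisfy a certain first-order theory, so they form a local class.

For $\xi<\lambda^+$, the set of $u$ such that $T_u$ has rank at most $\xi$ is $\lambda$-Borel, by induction on $\xi$. It is contained in $A$, so it has size at most $\lambda$. Therefore at most $\lambda$ of the $P_u$ have any given height, and (2) gives $|A|\leq\lambda$.
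\end{proof}

A $G$-level $P$ over $x$ is an $x$-structure, with its canonical wellordering. Indeed, for some $n$ every element of $P$ is $\Sigma_n$-definable from $x$ and a finite set of ordinals, and the least such finite set is definable. By Fact \ref{fact:operators}(1), whether an $x$-structure is a $G$-level depends only on its small hulls. So the $G$-levels over $x$ form a local class, with at most one member of each height.

\begin{cor}\label{cor:short}
Assume $\PSP$. Let $G$ be a good operator over $a$ on $H_{\lambda^+}$, and let $x$ be a base of size $\lambda$ with $a\in x$. Then $o(\Lp^G(x))<\lambda^+$. In particular, this ordinal has cofinality less than $\lambda$.
\end{cor}

\section{Full hulls}\label{sec:hulls}

From now on we assume $\PSP$. If $X\prec H_\theta$, we write $\pi:\bar H\to X$ for the inverse of the transitive collapse, and $\bar w$ for $\pi^{-1}(w)$.

\begin{lem}\label{lem:full}
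Let $G$ and $x$ be as in Corollary \ref{cor:short}, let $\alpha=|a|+\aleph_0$, and let $\St=\Lp^G(x)$. Suppose that $X\prec H_\theta$ has size less than $\lambda$, is closed under $\alpha$-sequences, includes $a\cup\{a,x,G\}$, and is cofinal in $o(\St)$. Then $\bar\St=\Lp^G(\bar x)$.
\end{lem}

By Corollary \ref{cor:short}, and since $\lambda$ is a strong limit, every subset of $H_\theta$ of size less than $\lambda$ is contained in such an $X$.

\begin{proof}
If $P\in X$ is a $G$-level over $x$, then the small hulls of $\bar P$ are small hulls of $P$. So $\bar\St$ is an initial segment of $\Lp^G(\bar x)$. Suppose that it is a proper one. Let $Q$ be the least $G$-level over $\bar x$ that extends $\bar\St$, and let $n$ be least such that $Q$ projects to $\bar x$ at degree $n+1$.

By the minimality of $Q$ and $n$, every subset of $\bar x^{<\omega}$ that is in $Q$, or is $\Sigma_n$-definable over $Q$, belongs to $\bar\St$. So we can form the degree $n$ ultrapower $Q^*$ of $Q$ by $\pi\upharpoonright\bar\St$. Its elements are the classes $[s,f]$, where $s\in x^{<\omega}$ and $f:\bar x^{\lh(s)}\to Q$ is a function of the usual kind for degree $n$. A set $Y\in\bar\St$ has measure one at $s$ when $s\in\pi(Y)$.

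We claim that every elementary substructure of $Q^*$ of size $\alpha$ that includes $a\cup\{a\}$ embeds weakly into $Q$, by a map fixing $a\cup\{a\}$. Let its elements be $[s_i,f_i]$ for $i<\alpha$. By \L o\'s's theorem, its $\Sigma_n$ diagram is expressed by $\alpha$ many statements of the form ``$s_{i_1}{}^\frown\cdots{}^\frown s_{i_k}\in\pi(Y)$'', with $Y\in\bar\St$. The list of these statements is in $X$, by closure. By elementarity there is a sequence $(s'_i:i<\alpha)$ in $\bar H$ such that $s'_{i_1}{}^\frown\cdots{}^\frown s'_{i_k}\in Y$ for each of them. The map $[s_i,f_i]\mapsto f_i(s'_i)$ is the required embedding.

Thus $Q^*$ is wellfounded, and by Fact \ref{fact:operators}(1) it is a $G$-premouse over $x$ whose small hulls are iterable. It is generated at degree $n+1$ by $x$ and the image of the standard parameter of $Q$, and the ultrapower map preserves the solidity witnesses. So $Q^*$ is sound and projects to $x$; that is, it is a $G$-level over $x$.

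Finally, $\pi$ maps $\bar\St$ cofinally into $\St$, and each $G$-level is a surjective image of $x$ by a map in $\St$. So every element of $\St$ has the form $\pi(f)(s)$ with $f\in\bar\St$ and $s\in x^{<\omega}$. Therefore $\St$ is an initial segment of $Q^*$. This is absurd, since every $G$-level over $x$ is a proper initial segment of $\St$.
\end{proof}

\begin{prop}\label{prop:up}
Let $G$ be a good operator on $H_{\lambda^+}$, and let $J$ be a $G$-mouse operator that is total on $H_\lambda$. Then $J$ is total on $H_{\lambda^+}$.
\end{prop}
\begin{proof}
Let $J$ be given by $\psi$ and $c$, and let $x$ be a base of size $\lambda$ with $a,c\in x$. Take $X$ as in Lemma \ref{lem:full}, including the transitive closure of $\{c\}$. Then $J(\bar x)$ is a level of $\Lp^G(\bar x)=\bar\St$. So $\pi(J(\bar x))$ is a level of $\Lp^G(x)$ that satisfies $\psi[c]$.
\end{proof}

The next proposition uses a single cofinality to extend all the basic operators.

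\begin{prop}\label{prop:basic}
Let $\mu<\lambda$ satisfy $\mu^\omega=\mu$, $\mu\geq\aleph_2$ and $\mu\geq\cof(o(\Lp(y_0)))$. Then every basic operator on $H_{\mu^+}$ extends to a good operator on $H_{\lambda^+}$.
\end{prop}
\begin{proof}
Let $F$ be basic over $a$. Consider the $X\prec H_\theta$ of size $\mu$ that include $\mu$, are closed under $\omega$-sequences, and contain $a$, $y_0$ and the object under discussion. They form a stationary set. Each of them is cofinal in $o(\Lp(y_0))$, so Lemma \ref{lem:full}, for the trivial operator, gives
\begin{equation}\label{eq:full}
\Lp(\bar y_0)\subseteq\bar H.
\end{equation}

\emph{Type (A).} Let $F$ be given by $\psi$, and let $x\in H_\lambda$ be a base with $a\in x$. Since $F(\bar y_0)$ is a level of $\Lp(\bar y_0)$, it belongs to $\bar H$ by \eqref{eq:full}. As $\bar x\in\bar y_0$, also $F(\bar x)\in\bar H$.

The map $\pi$ fixes the set of iterable countable premice and each of its members. So $\bar H$ recognizes $F(\bar x)$ as a level of $\Lp(\bar x)$ that satisfies $\psi[a]$, and by elementarity $\Lp(x)$ has such a level. Hence the mouse operator given by $\psi$ and $a$ is total on $H_\lambda$, and by Proposition \ref{prop:up} it is total on $H_{\lambda^+}$. A hull of one of its values that includes $a\cup\{a\}$ is again a least level satisfying $\psi[a]$. So Fact \ref{fact:operators}(2) applies.

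\emph{Type (B).} Call a tree on $N$ \emph{correct} if all its hulls of size at most $\mu$ are according to $\Sigma$. Hulls of correct trees are correct. A tree is correct as soon as its collapses are correct for cofinally many $X$, because each hull of size at most $\mu$ factors through such a collapse. Correct trees have wellfounded models, and their one-step extensions are correct. A correct tree $\T$ of limit length has at most one branch $b$ with $\T^\frown b$ correct, as we see by collapsing a hull that contains two of them. So, by Fact \ref{fact:operators}(2), it is enough to show that there is such a branch when $\T\in H_{\lambda^+}$.

First let $\T\in H_\lambda$. For $X$ as above put $b_X=\Sigma(\bar\T)$. We show that $b_X\in\bar H$ for stationarily many $X$.
\begin{itemize}
\item Suppose that $\cof(\lh(\T))=\omega$. Then $b_X$ has a cofinal $\omega$-sequence, and this is in $\bar H$ by closure.
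\item Suppose that $\omega<\cof(\lh(\T))\leq\mu$. Then $X$ is cofinal in $\lh(\T)$, so $\pi[b_X]$ generates a cofinal branch of $\T$. By elementarity, $\bar H$ contains a cofinal branch of $\bar\T$. Branches are closed, and $\lh(\bar\T)$ has uncountable cofinality, so this branch is $b_X$.
\item Suppose that $\cof(\lh(\T))>\mu$. Choose $\tau\in\{\omega_1,\omega_2\}$ different from $\cof(\delta)$. Taking unions of chains of length $\tau$, we find stationarily many $X$ as above with $\cof(\lh(\bar\T))=\tau$. For these $X$ we have $\cof(\delta(\bar\T))=\tau$, so the first alternative in (B) fails for $\bar\T$. Therefore $b_X$ has a $Q$-structure $Q\in\Lp(\bar y_0)$, and $Q\in\bar H$ by \eqref{eq:full}. By $\boldsymbol{\Sigma}^1_1$ absoluteness, any generic extension of $\bar H$ that makes $\bar\T$ and $Q$ countable has a cofinal branch of $\bar\T$ with $Q$-structure $Q$. By uniqueness this branch is always $b_X$, so $b_X\in\bar H$.
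\end{itemize}
The map $X\mapsto\pi(b_X)$ is regressive, so it has a constant value $b$ on a stationary set. Then $\T^\frown b$ is correct.

We now have a strategy $\Sigma'$ for all correct trees in $H_\lambda$. If $\T$ has size $\lambda$, then $\cof(\lh(\T))<\lambda$. Choose $\nu=\nu^\omega<\lambda$ above $\mu$ and $\cof(\lh(\T))$, and repeat the argument with $\nu$ and $\Sigma'$ in place of $\mu$ and $\Sigma$. Only the first two cases occur, and they do not use \eqref{eq:full}.
\end{proof}

\section{The main induction}\label{sec:main}

In this section we still assume $\PSP$, and $G$ is a good operator over $a$ on $H_{\lambda^+}$.

\begin{prop}\label{prop:sharp}
$G^\#$ is total on $H_{\lambda^+}$.
\end{prop}
\begin{proof}
By Proposition \ref{prop:up} it is enough to consider a base $x\in H_\lambda$. Let $y=L^G(x)|\lambda$, a base of size $\lambda$. Take $X$ as in Lemma \ref{lem:full} for $G$ and $y$, including $x\cup\{x\}$ and $|x|+1$. By condensation, $\bar y=L^G(x)|\bar\lambda$.

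Every subset of $\bar\lambda$ in $L^G(x)$ belongs to an initial segment that projects to $\bar y$. Such an initial segment has no extenders, so it is a $G$-level over $\bar y$. By Lemma \ref{lem:full}, $\mathcal{P}(\bar\lambda)\cap L^G(x)\subseteq\bar H$.

Let $\kappa$ be the critical point of $\pi$, so that $|x|<\kappa<\bar\lambda$. Then
\[
\{Y\in\mathcal{P}(\kappa)\cap L^G(x):\kappa\in\pi(Y)\}
\]
is a normal $L^G(x)$-ultrafilter. Any $\alpha$ of its members have nonempty intersection, because $X$ is closed under $\alpha$-sequences. Now apply Fact \ref{fact:operators}(4).
\end{proof}

For the next step Corollary \ref{cor:short} is not enough, since the levels of a core model can have extenders that overlap $\lambda$. We apply Theorem \ref{thm:local} to a different local class.

\begin{prop}\label{prop:woodin}
$M_1^{G,\#}$ is total on $H_{\lambda^+}$.
\end{prop}
\begin{proof}
By Proposition \ref{prop:sharp}, applied to $G$ and then to $G^\#$, the operator $J=(G^\#)^\#$ is total on $H_{\lambda^+}$. By Proposition \ref{prop:up} we may suppose, towards a contradiction, that $M_1^{G,\#}(x)$ does not exist for some $x\in H_\lambda$. Let $W_z$ and $K_z$ be as in Fact \ref{fact:K}.

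Let $\mathcal{C}$ be the set of all $P$ such that $o(P)>\lambda$, $\rho_\omega(P)=\lambda$, and $P$ is an initial segment of some $K_z$. Given $z$ and $z'$, choose $z''$ that contains $J(z)$ and $J(z')$. Then $W_{z''}$ includes both $W_z$ and $W_{z'}$. So, by Fact \ref{fact:K}(2), $\mathcal{C}$ is linearly ordered by the initial segment relation. A base $z$ can contain a wellordering of $\lambda$ of any type below $\lambda^+$. So, by Fact \ref{fact:K}(1), the heights of the members of $\mathcal{C}$ are unbounded in $\lambda^+$.

For $P\in\mathcal{C}$, let $z_P$ be the base generated by $y_0$ and $P$. We claim that $P$ is an initial segment of $K_{z_P}$. Let $P$ be an initial segment of $K_z$, and choose $z''$ as above for $z$ and $z_P$. Both $P$ and $K_{z_P}|(\lambda^+)^{W_{z_P}}$ are initial segments of $K_{z''}$. The first is shorter, because $P$ has size $\lambda$ in $W_{z_P}$. This proves the claim.

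Let $\K=\{J(z_P):P\in\mathcal{C}\}$, where each structure has constants for $y_0$ and $P$. Every element of $J(z_P)$ is definable from parameters in $z_P$, and every element of $P$ is definable over $P$ from $\lambda$ and parameters in $P|\lambda\subseteq H_\lambda$. So the members of $\K$ are $y_0$-structures. By the claim, a $y_0$-structure belongs to $\K$ if and only if both of the following hold.
\begin{itemize}
\item It is a $G^\#$-level over its own base.
\item It satisfies: ``I am the first active level; my base is generated by $y_0$ and $P$; and $P$ is an initial segment of the core model $K^G(x)$ computed below my critical point, with $o(P)>\lambda=\rho_\omega(P)$''.
\end{itemize}
The first condition depends only on small hulls, and the second is first-order in parameters from $H_\lambda$. So $\K$ is local.

Since $P\in J(z_P)$, and $\mathcal{C}$ has at most one member of each height, $\K$ has at most $\lambda$ members of each height. But $|\K|=|\mathcal{C}|=\lambda^+$. This contradicts Theorem \ref{thm:local}.
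\end{proof}

Iterating Proposition \ref{prop:woodin} from the trivial operator already gives $M_n^\#$ for every $n$, and hence Projective Determinacy, without any use of Theorem \ref{thm:steel}. We now finish the induction.

\begin{proof}[Proof of the Main Theorem]
By Corollary \ref{cor:short}, there are arbitrarily large $\mu<\lambda$ as in Proposition \ref{prop:basic}. Fix one, and let $g\subseteq\Col(\omega,\mu)$ be generic. Propositions \ref{prop:basic} and \ref{prop:woodin} are the two hypotheses of Theorem \ref{thm:steel}. So $\AD$ holds in $L(\R)^{V[g]}$.

By Proposition \ref{prop:sharp}, every set in $H_\lambda$ has a sharp, so $\R^\#$ exists in $V[g]$. By Fact \ref{fact:woodin}, in $V[g]$ the mouse $M_\omega^\#$ exists and has an $\omega_1$-iteration strategy, both ordinal definable. The collapse is homogeneous and $\omega_1^{V[g]}=\mu^+$. So the mouse belongs to $V$, and so does the restriction of the strategy to the trees in $H_{\mu^+}^V$.

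Thus $M_\omega^\#$ is $\mu^+$-iterable in $V$. By comparison, the mouse does not depend on $\mu$. As $\mu$ can be taken arbitrarily large below $\lambda$, it is $\nu$-iterable for every $\nu<\lambda$. The second part of Fact \ref{fact:woodin} gives the rest.
\end{proof}

The model of \cite{Dimonte} does not satisfy Choice, but the lower bound applies to its theory as well.

\begin{cor}
Assume $\ZF+\DC_\lambda$, where $\lambda>\omega$ has cofinality $\omega$ and $2^{<\lambda}=\lambda$. If every $\lambda$-coanalytic subset of $\pre{\omega}{\lambda}$ has the $\lambda$-PSP, then $\AD$ holds in $L(\R)$ and $M_\omega^\#$ exists. In particular:
\begin{center}
Con($\ZF$ + there is $\lambda=2^{<\lambda}>\cof(\lambda)=\omega$ such that $\DC_\lambda$ holds\\ and all the subsets of $\pre{\omega}{\lambda}$ have the $\lambda$-PSP)

$\rightarrow$

Con($\ZFC$ + there are infinitely many Woodin cardinals + $\AD^{L(\R)}$).
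\end{center}
\end{cor}
\begin{proof}
The model $L(\mathcal{P}(\lambda))$ satisfies $\DC_\lambda$ \cite{PT}. Force over it with the partial functions from $\lambda^+$ to $\mathcal{P}(\lambda)$ of size at most $\lambda$. This adds no $\lambda$-sequences, and it wellorders $\mathcal{P}(\lambda)$, so the extension satisfies $\ZFC$.

The $\lambda$-coanalytic sets, the $\lambda$-sequences of points, and the embeddings of $\pre{\lambda}{2}$ with closed range are all coded by subsets of $\lambda$. So $\PSP$ holds in the extension, and the Main Theorem applies there. The extension has the same $H_\lambda$ as the original universe, so the conclusions hold in the latter too. Finally, $M_\omega^\#$ yields a model of $\ZFC$ with infinitely many Woodin cardinals and a measurable above them, and $\AD^{L(\R)}$ holds in such a model.
\end{proof}

The exact strength remains open. From the failure of $\square_\lambda$, Sargsyan \cite{Sargsyan} continued Steel's induction up to a nontame mouse. Theorem \ref{thm:local} puts no restriction on the kind of mice involved, so we expect his argument to go through from $\PSP$, but we have not carried this out.

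\begin{thebibliography}{99}
\bibitem{BDM} F. Barrera, V. Dimonte and S. M\"uller, \emph{The $\lambda$-PSP at $\lambda$-$\Pi^1_1$ sets}, arXiv:2504.15675.
\bibitem{BGNU} O. Ben-Neria, M. Gitik, I. Neeman and S. Unger, \emph{On the powersets of singular cardinals in HOD}, Proc. Amer. Math. Soc. 148 (2020).
\bibitem{Cramer} S. Cramer, \emph{Inverse limit reflection and the structure of $L(V_{\lambda+1})$}, J. Math. Log. 15 (2015).
\bibitem{Dimonte} V. Dimonte, \emph{A Solovay-like model for singular generalized descriptive set theory}, Topology Appl. 323 (2023).
\bibitem{DMR} V. Dimonte and L. Motto Ros, \emph{Generalized descriptive set theory at singular cardinals of countable cofinality}, arXiv:2511.16188.
\bibitem{DPT} V. Dimonte, A. Poveda and S. Thei, \emph{The Baire and perfect set properties at singular cardinals}, arXiv:2408.05973.
\bibitem{MSS} W. Mitchell, E. Schimmerling and J. Steel, \emph{The covering lemma up to a Woodin cardinal}, Ann. Pure Appl. Logic 84 (1997).
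\bibitem{PT} A. Poveda and S. Thei, \emph{Combinatorics in higher Solovay models}, arXiv:2509.18991.
\bibitem{Sargsyan} G. Sargsyan, \emph{The core model induction beyond $L(\R)$: non-tame mouse from PFA}, arXiv:1206.2714.
\bibitem{SchSt} E. Schimmerling and J. Steel, \emph{The maximality of the core model}, Trans. Amer. Math. Soc. 351 (1999).
\bibitem{CMI} R. Schindler and J. Steel, \emph{The core model induction}, book manuscript, 2014.
\bibitem{ST} F. Schlutzenberg and N. Trang, \emph{The fine structure of operator mice}, arXiv:1604.00083.
\bibitem{Solovay} R. Solovay, \emph{A model of set-theory in which every set of reals is Lebesgue measurable}, Ann. of Math. 92 (1970).
\bibitem{CMIP} J. Steel, \emph{The core model iterability problem}, Lecture Notes in Logic 8, Springer, 1996.
\bibitem{SteelPFA} J. Steel, \emph{PFA implies $\AD^{L(\R)}$}, J. Symbolic Logic 70 (2005), 1255--1296.
\bibitem{Outline} J. Steel, \emph{An outline of inner model theory}, in: Handbook of Set Theory, Springer, 2010.
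\bibitem{SW} J. Steel and W. H. Woodin, \emph{HOD as a core model}, in: The Cabal Seminar, Volume III, Cambridge University Press, 2016.
\bibitem{Wilson} T. Wilson, \emph{Contributions to descriptive inner model theory}, Ph.D. thesis, University of California, Berkeley, 2012.
\end{thebibliography}

\end{document}
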